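\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\IBD}[1]{\mathrm{IBD}_{#1}}
\newcommand{\height}{\mathfrak{h}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Sub}{\mathrm{Sub}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Posets of subobjects and the dimension \\ of a combinatorial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

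\begin{document}

\maketitle

\begin{abstract}
Menni proved that, over a well-founded site with strong-epi/mono factorizations, the dimension of a strongly regular presheaf $X$ can be read from the internal logic of an \'etendue $\rmD X$. We give a short proof, in the same generality. It rests on the observation that $\rmD X$ is locally the topos of presheaves on the poset of subobjects of an object of the site.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{SecIntro}

Lawvere conjectured in \cite[Section~II]{Lawvere91} that, under suitable hypotheses, the dimension of a space depends only on its petit topos. Menni \cite{Menni} established a variant of this conjecture for presheaves. He associates an \'etendue $\rmD X$ with each presheaf $X$ on a small category $\calC$, and he tests it against the following sentences of the internal language:
\[
\IBD{-1} := \bot, \qquad\qquad
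\IBD{n} := (\forall s : \Omega)\bigl(s \vee (s \Rightarrow \IBD{n-1})\bigr) \quad (n \in \Nat).
\]
(Our $\IBD{-1}$ is his $\IBD{-\infty}$.) His main result \cite[Theorem~8.4]{Menni} assumes that $\calC$ is well-founded and has strong-epi/mono factorizations, and that $X$ is strongly regular. It asserts that ${\dim X \leq n}$ exactly when $\IBD{n}$ holds in $\rmD X$. All these terms are defined below.

The proof in \cite{Menni}, which is the only earlier one we know, passes through fourteen lemmas, propositions and corollaries. It studies widespread subobjects, uses them to evaluate $\IBD{n}$ on an arbitrary small category, and compares the outcome with a description of skeleta in terms of strong epimorphisms. We avoid all three steps by localizing before we calculate. Truth in a topos is a local matter, and strong regularity tells us what $\rmD X$ is locally: over a minimal figure of shape $C$, it is the topos of presheaves on the poset $\Sub(C)$ of subobjects of $C$. The whole proof is then the following chain, in which $C$ ranges over the shapes of the minimal figures of $X$.
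\[
\begin{array}{rcll}
\IBD{n} \text{ holds in } \rmD X
 & \Longleftrightarrow & \IBD{n} \text{ holds in every } \Psh{\Sub(C)} & \text{(Lemma~\ref{LemLocal})} \\[3pt]
 & \Longleftrightarrow & \text{every } \Sub(C) \text{ has depth at most } n & \text{(Lemma~\ref{LemPoset})} \\[3pt]
 & \Longleftrightarrow & \dim X \leq n & \text{(Lemma~\ref{LemDim})}
\end{array}
\]
Each lemma is proved in a few lines, and no result of \cite{Menni} is used in the proofs.

Several ingredients have a history. Lemma~\ref{LemPoset} is the quantified form of a classical fact about Kripke frames of bounded depth \cite[Proposition~2.38]{CZ}, which is applied to polyhedra in \cite{BMMP}. It is also the poset case of \cite[Proposition~3.7]{Menni}. For the operator that produces $\IBD{n}$ from $\IBD{n-1}$, see also \cite{EJP}. Testing validity on a generating family is a standard technique; compare \cite[Section~2]{Caramello}. So is the use of sites of monomorphisms to present \'etendues \cite[C5.2.4]{elephant}. The second half of the proof of Lemma~\ref{LemDim} is the familiar existence argument of the Eilenberg--Zilber Lemma \cite[II.3.1]{GZ}, as in \cite[Lemma~8.2]{Menni}. Our contribution is the reduction to the posets $\Sub(C)$, which replaces the lifting of chains in \cite[Proposition~7.4]{Menni} and makes the general calculation of truth values unnecessary.

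Section~\ref{SecPosets} deals with posets and Section~\ref{SecLocal} with the local form of $\rmD X$. The theorem is proved in Section~\ref{SecDim}. Section~\ref{SecSimplicial}, which is not part of the proof, draws a further consequence for simplicial sets.

We close the introduction by fixing notation. We write $\Psh{\calC}$ for the topos of presheaves on $\calC$, and ${\calC/X}$ for the category of elements of $X$. An object ${(x, C)}$ of ${\calC/X}$, where ${x \in X C}$, is a \emph{figure} of \emph{shape} $C$. A map ${(x, C) \rightarrow (y, E)}$ is a map ${f : C \rightarrow E}$ such that ${x = y \cdot f}$. By a \emph{sentence} we mean a closed formula of the higher-order language of toposes without non-logical symbols, so that logical functors preserve its interpretation.

\section{Depth of posets}
\label{SecPosets}

Fix a poset $P$. We say that it has \emph{depth at most $n$} if it contains no chain ${p_0 < \cdots < p_{n+1}}$.

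We use the forcing relation of $\Psh{P}$ \cite[Section~VI.7]{MM}. The elements of ${\Omega(q)}$ are the down-closed subsets $S$ of ${\{ r \mid r \leq q \}}$, and an ${r \leq q}$ forces $S$ just when ${r \in S}$. The clauses for the connectives and for $\forall$ are those of Kripke semantics. A sentence holds in $\Psh{P}$ if and only if every element of $P$ forces it.

\begin{lemma}\label{LemPoset}
For ${n \in \Nat}$, the sentence $\IBD{n}$ holds in $\Psh{P}$ if, and only if, $P$ has depth at most $n$.
\end{lemma}
\begin{proof}
By the forcing clauses, ${p \Vdash \IBD{n}}$ means that, for all ${q \leq p}$ and ${S \in \Omega(q)}$, either ${q \in S}$ or every element of $S$ forces $\IBD{n-1}$. Each such $S$ with ${q \notin S}$ is contained in ${\{ r \mid r < p \}}$, and this set is itself such an $S$, for ${q = p}$. Hence
\[ p \Vdash \IBD{n} \quad\Longleftrightarrow\quad r \Vdash \IBD{n-1} \text{ for every } r < p. \]
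No element forces $\IBD{-1}$. So, by induction, ${p \Vdash \IBD{n}}$ if and only if there is no chain ${p_0 < \cdots < p_{n+1} = p}$.
\end{proof}

\section{The local form of the \'etendue}
\label{SecLocal}

Fix a small category $\calC$ and a presheaf $X$ on it. The following notions come from \cite[Sections~4 and~5]{Menni}.

\begin{definition}\label{DefMinimal}
A figure ${(x, C)}$ is \emph{minimal} if ${x = y \cdot f}$ implies that $f$ is monic. We write $\calM$ for the full subcategory of ${\calC/X}$ consisting of the minimal figures, and we put ${\rmD X := \Psh{\calM}}$. The presheaf $X$ is \emph{strongly regular} if ${(x \cdot m, B)}$ is minimal whenever ${(x, C)}$ is minimal and ${m : B \rightarrow C}$ is monic.
\end{definition}

It does not matter here whether `monic' is read in $\calC$ or in ${\calC/X}$. Indeed, the projection ${\calC/X \rightarrow \calC}$ is faithful and, if ${x = y \cdot f}$ and ${f u = f v}$, then ${x \cdot u = x \cdot v}$, so $u$ and $v$ are parallel in ${\calC/X}$ too.

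We need two textbook facts about slices. For an object $G$ of a topos $\calE$, the pullback functor ${\calE \rightarrow \calE/G}$ is logical \cite[Section~IV.7]{MM}. For an object $A$ of a small category $\calA$, there is an equivalence ${\Psh{\calA}/\calA(-, A) \simeq \Psh{\calA/A}}$ \cite[A1.1.7]{elephant}. Thus, if a sentence has truth value ${U \subseteq 1}$ in $\Psh{\calA}$, then it holds in ${\Psh{\calA/A}}$ exactly when ${U A \neq \emptyset}$. In particular:
\begin{equation}\label{EqLocal}
\text{a sentence holds in } \Psh{\calA} \text{ if, and only if, it holds in } \Psh{\calA/A} \text{ for every } A \text{ in } \calA.
\end{equation}

\begin{lemma}\label{LemLocal}
Let $X$ be strongly regular. Then ${\calM/(x, C) \simeq \Sub(C)}$ for every minimal figure ${(x, C)}$. Consequently, a sentence holds in $\rmD X$ if, and only if, it holds in $\Psh{\Sub(C)}$ for every minimal figure ${(x, C)}$.
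\end{lemma}
\begin{proof}
The slice of ${\calC/X}$ over ${(x, C)}$ is isomorphic to ${\calC/C}$, a map ${m : B \rightarrow C}$ corresponding to ${m : (x \cdot m, B) \rightarrow (x, C)}$. If ${(x \cdot m, B)}$ is minimal then $m$ is monic, by the definition of minimality. The converse is strong regularity. So ${\calM/(x, C)}$ is isomorphic to the full subcategory of ${\calC/C}$ consisting of the monomorphisms, which is equivalent to $\Sub(C)$. Now apply \eqref{EqLocal} to ${\calA = \calM}$.
\end{proof}

\section{Skeleta and minimal figures}
\label{SecDim}

We keep $\calC$ and $X$ as above, fix ${n \in \Nat}$, and recall the remaining definitions from \cite[Sections~7 and~8]{Menni}.

For an object $C$ of $\calC$, the notation ${\height C \leq n}$ means that there is no sequence of ${n + 1}$ composable non-invertible monomorphisms ending at $C$. Since $C$ is the top element of $\Sub(C)$, this says precisely that $\Sub(C)$ has depth at most $n$.

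The \emph{$n$-skeleton} ${\Sk_n X \subseteq X}$ is the image of the counit of the level determined by the objects $E$ with ${\height E \leq n}$. That counit is the canonical map to $X$ from the colimit of the representables ${\calC(-, E)}$, indexed by the figures ${(y, E)}$ with ${\height E \leq n}$. So $\Sk_n X$ consists of the elements ${y \cdot f}$, where ${(y, E)}$ is such a figure and $f$ is any map into $E$. One writes ${\dim X \leq n}$ if ${\Sk_n X = X}$.

Finally, $\calC$ is \emph{well-founded} if, in every infinite sequence ${C_0 \rightarrow C_1 \rightarrow C_2 \rightarrow \cdots}$ of strong epimorphisms, all but finitely many are invertible.

\begin{lemma}\label{LemDim}
Suppose that $\calC$ is well-founded and has strong-epi/mono factorizations. Then ${\dim X \leq n}$ if, and only if, $\Sub(C)$ has depth at most $n$ for every minimal figure ${(x, C)}$.
\end{lemma}
\begin{proof}
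Let ${\dim X \leq n}$ and let ${(x, C)}$ be minimal. Then ${x = y \cdot f}$ for some ${f : C \rightarrow E}$ with ${\height E \leq n}$. By minimality $f$ is monic, so composition with $f$ embeds $\Sub(C)$ in $\Sub(E)$. Hence $\Sub(C)$ has depth at most $n$.

Conversely, the condition implies that $\Sk_n X$ contains all the minimal figures, so it suffices to show that every figure ${(x, C)}$ maps to a minimal one. If ${(x, C)}$ is not minimal then ${x = y \cdot f}$ with $f$ not monic. Write ${f = m e}$ with $m$ monic and ${e : C \rightarrow C'}$ a strong epimorphism. Then $e$ is not invertible, and it is a map ${(x, C) \rightarrow (y \cdot m, C')}$. If the new figure is not minimal, repeat. By well-foundedness the process stops, and it can only stop at a minimal figure.
\end{proof}

The three lemmas together give Menni's result.

\begin{theorem}[{\cite[Theorem~8.4]{Menni}}]\label{ThmMain}
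Suppose that the small category $\calC$ is well-founded and that each of its maps is a strong epimorphism followed by a monomorphism. If $X$ is a strongly regular presheaf on $\calC$ and ${n \in \Nat}$, then $\IBD{n}$ holds in $\rmD X$ if, and only if, ${\dim X \leq n}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{LemLocal} and~\ref{LemPoset}, $\IBD{n}$ holds in $\rmD X$ if and only if $\Sub(C)$ has depth at most $n$ for every minimal figure ${(x, C)}$. By Lemma~\ref{LemDim}, this is equivalent to ${\dim X \leq n}$.
\end{proof}

\begin{remark}
Without strong regularity, the proof of Lemma~\ref{LemLocal} still shows that ${\calM/(x, C)}$ is equivalent to a subposet of $\Sub(C)$. The first half of the proof of Lemma~\ref{LemDim} uses no hypothesis on $\calC$. So ${\dim X \leq n}$ implies that $\IBD{n}$ holds in $\rmD X$ for every presheaf on every small category. That is, the factorization hypothesis in \cite[Proposition~7.6]{Menni} can be dropped.
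\end{remark}

\section{Simplicial sets}
\label{SecSimplicial}

Theorem~\ref{ThmMain} applies to the simplex category $\Delta$. Its strong epimorphisms are the surjections and its monomorphisms are the injections, so it has the required factorizations, and it is well-founded by counting elements. The poset ${\Sub([m])}$ consists of the non-empty subsets of ${\{0, \ldots, m\}}$, and its depth is exactly $m$. Hence $\Sk_n$ is the usual skeleton, and the minimal figures are the non-degenerate simplices.

For this site, $\rmD X$ is also the largest level of ${\Psh{\Delta}/X}$ that is an \'etendue \cite[Theorem~6.6]{Menni}. That is a separate result, which we neither use nor reprove.

Lemma~\ref{LemLocal} applies to all sentences, not only to the $\IBD{n}$, and this gives the next corollary. By Lemma~\ref{LemDim}, we may regard ${\dim X}$ as the supremum, in ${\Nat \cup \{ -\infty, \infty \}}$, of those $m$ for which $X$ has a minimal figure of shape $[m]$.

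\begin{corollary}\label{CorTheory}
Two strongly regular simplicial sets $X$ and $Y$ have the same dimension if, and only if, $\rmD X$ and $\rmD Y$ satisfy the same sentences.
\end{corollary}
\begin{proof}
By strong regularity, the set of those $m$ for which $X$ has a minimal figure of shape $[m]$ is down-closed in $\Nat$, so it is determined by ${\dim X}$. By Lemma~\ref{LemLocal}, this set determines the sentences that hold in $\rmD X$. Conversely, $\bot$ holds in $\rmD X$ just when ${\dim X = -\infty}$, and Theorem~\ref{ThmMain} distinguishes the other dimensions.
\end{proof}

\begin{example}
The simplicial sets $1$ and ${1 + 1}$ are strongly regular (indeed non-singular) and have dimension $0$. Their \'etendues are $\Set$ and ${\Set \times \Set}$, which are not equivalent. So equality of dimensions does not imply equivalence of \'etendues, as a literal reading of the abstract of \cite{Menni} would suggest. This does not affect the main theorem there, and Corollary~\ref{CorTheory} supplies a valid form of that implication.
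\end{example}

Everything in this section holds, with the same proofs, for the category of finite non-empty sets in place of $\Delta$.

\end{document}
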